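# Faster quantum state transfer through distortion: Optimal speed and non-Markovian corrections to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distortion of a photon in a dispersive link is usually treated as an error of quantum state transfer. We show that, with suitable controls, it makes the transfer faster than an ideal link allows. For resonators of linewidth $\kappa$ and any quadratic distortion $D>0$, the shortest time that each node must devote to a transfer of infidelity $\varepsilon$ is
$$\kappa^{-1}\ln(1/\varepsilon)+\sqrt{D\ln(1/\varepsilon)/\pi}+O(\ln\ln(1/\varepsilon)).$$
This is asymptotically half the time required by a dispersionless link, or by any time-symmetric predistorted photon. We also give, for every $D>0$, a closed-form photon that the link converts exactly into its own time reverse. Finally, we cancel non-Markovian memory and higher-order dispersion in the complete multimode model. For long links, the same speed is then attained at infidelities below any power of the ratio between linewidth and bandwidth. All results are analytical.

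## I. Introduction

In a pitch-and-catch protocol, one node releases a shaped photon and a second node absorbs it by running the emission backwards [1]. Two numbers characterize the operation: its infidelity $\varepsilon$, and the time $T$ for which each node is occupied, which limits the repetition rate of the link. For nodes that leak at a maximum rate $\kappa$ into a dispersionless line, $T\simeq(2/\kappa)\ln(1/\varepsilon)$ [2].

Real links are dispersive and have memory. Peñas, Puebla and García-Ripoll [3] treated both effects by predistorting a hyperbolic secant photon and adding the first non-Markovian term to the control equations. Their simulations show a reduction of the infidelity by up to three orders of magnitude. Three limitations remain. The corrections are truncated, which leaves an error floor. At full photon bandwidth, the controls exist only up to a total distortion $D\approx3/(\sqrt5\,\kappa^2)$. Lastly, the method at best restores the speed of a dispersionless link.

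Later work has advanced in two directions. Deng *et al.* [4] characterized exact finite-time transfer in multimode channels. In a dispersionless line this requires echoes, so the emitter stays active for longer than a round trip. Kuang *et al.* [5] showed that a specially engineered dispersion relation can time-reverse a spontaneously emitted photon, and Diekmann *et al.* [6] obtained passive transfer with engineered giant atoms. Time reversal of photons has also been studied with nonlinear optical devices [7]. To our knowledge, the speed limit of an ordinary dispersive link, operated much faster than its round trip, has not been determined.

Here we determine it. With $\ell=\ln(1/\varepsilon)$, we prove for memoryless nodes and quadratic dispersion that
$$
T_{\min}=\frac{2\ell}{\kappa}+O(1)\quad(D=0),\qquad
T_{\min}=\frac{\ell}{\kappa}+\sqrt{\frac{D\ell}{\pi}}+O(\ln\ell)\quad(D>0).
\tag{1}
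$$
The only resource is the complex coupling already assumed in Ref. [3]. We then show that the second expression is achievable in the multimode Hamiltonian of Ref. [3], with memory and dispersion compensated to all orders.

Section II defines the model, and Sec. III explains how the controls are built. Section IV states the three results, and Sec. V discusses their scope. The longer proofs are in the appendices.

## II. Model

Each node $j=1,2$ contains a qubit coupled to a resonator with a complex strength $g_j(t)$. The resonators sit at the ends of a lossless waveguide of length $L$. The single-excitation amplitudes of the qubits, resonators and waveguide modes obey [3]
$$
i\dot q_j=g_jc_j,\qquad
i\dot c_j=g_j^*q_j+\sum_mG_{mj}\psi_m,\qquad
i\dot\psi_m=\omega_m\psi_m+\sum_jG_{mj}c_j .
\tag{2}
$$
Frequencies are measured from the bare resonator frequency, and qubit detunings are absorbed in the phases of $g_j$.

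Let $\theta(\omega)=Lk(\omega)$. The modes are the solutions of $\theta(\omega_m)=m\pi$ in a closed, bounded band around $\omega=0$, and
$$
G_{mj}=(-1)^{m(j-1)}G_m,\qquad G_m^2=\frac{\kappa\,w(\omega_m)}{2\tau},\qquad \tau=\frac{L}{v_g}.
$$
We assume that $k$ is continuous and increasing, and that $w\ge0$ is bounded. Both are analytic near zero, with $k'(0)=1/v_g>0$ and $w(0)=1$. The rectangular waveguide of Ref. [3] is an example. We write
$$
\theta(\omega)=\theta(0)+\tau\omega-D\omega^2+\theta_3(\omega),\qquad \theta_3=O(L\omega^3),
$$
so that $D$ is the distortion parameter of Ref. [3]. We take $D\ge0$, since the other sign follows by complex conjugation.

The *effective model* neglects memory, echoes and $\theta_3$. It is the model in which Ref. [3] obtained its maximum distortion. Each node obeys
$$
\dot q=-igc,\qquad \dot c=-ig^*q-\tfrac{\kappa}{2}c+\sqrt\kappa\,\xi_{\rm in}.
\tag{3}
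$$
Node 1 has no input and radiates $\xi=\sqrt\kappa\,c_1$. Node 2, whose clock is delayed by $\tau$, receives $\xi_{\rm in}=U\xi$. The unitary $U$ multiplies $\hat\xi(\omega)=\int\xi(t)e^{i\omega t}dt$ by $e^{-iD\omega^2}$.

Each node takes part in the transfer during a *slot* of length $T$. Node 1 begins its slot with $q_1=1$, and whatever remains in it at the end is lost. Node 2 begins its slot empty, and the fidelity is $F=|q_2|^2$ at the end. For $D=0$, $T$ is the usual protocol duration minus the time of flight. We define $T_{\min}(\varepsilon)$ as the infimum of $T$ over all piecewise continuous controls and slot positions that give $F\ge1-\varepsilon$.

Below, $\|f\|_{>t}$ and $\|f\|_{<t}$ are the $L^2$ norms on $(t,\infty)$ and $(-\infty,t)$. The *weight* of a function on a set is its squared norm there.

## III. Control design

### A. Input-output relations

We first collect the conditions for emission and absorption, which are standard in photon shaping [3,8,9]. The population $P=|q_1|^2+|c_1|^2$ of the emitter satisfies $\dot P=-|\xi|^2\ge-\kappa P$. If $F\ge1-\varepsilon$, then $P\le\varepsilon$ at the end $t_e$ of the slot, and so
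$$
\|\xi\|_{>t}^2\le P(t)\le\varepsilon\,e^{\kappa(t_e-t)}
\tag{4}
$$
throughout the slot.

For the receiver, solving Eq. (3) with its propagator gives the final amplitude as $q_2=\langle\zeta|U\xi\rangle$. The adjoint equation shows that $\zeta^*(-t)$ is the photon emitted under the control $g_2^*(-t)$. Hence $\|\zeta\|\le1$, and $\zeta$ obeys the mirror image of Eq. (4).

Conversely, suppose we prescribe $c(t)$, the source $u=g^*q$, and a population $n(t)>0$ with $\dot n=-2\,{\rm Im}(c^*u)$. Then
$$
q=\sqrt n\,\exp\Big[-i\int^t\frac{{\rm Re}(c^*u)}{n}\,dt'\Big],\qquad g=\frac{u^*}{q^*}
\tag{5}
$$
satisfy $i\dot q=gc$, because $i\dot q\,q^*=cu^*$.

We call a smooth normalized pulse $\xi_1$, with $\xi_2=U\xi_1$, *admissible* if for all $t$
$$
|\xi_1(t)|^2<\kappa\|\xi_1\|_{>t}^2,\qquad |\xi_2(t)|^2<\kappa\|\xi_2\|_{<t}^2 .
\tag{6}
$$

**Lemma 1.** *If $\xi_1$ is admissible and each $\xi_j$ has weight at most $\delta\in(0,1/3)$ outside its slot, then some controls give $1-F\le6\delta$.*

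*Proof.* Let the first slot start at $t_s$. Use Eq. (5) with $c=\xi_1/\sqrt\kappa$, $u=i(\dot c+\kappa c/2)$ and $n=1-\int_{t_s}^t|\xi_1|^2-|c|^2$, which is positive by Eq. (6). An arbitrarily short partial swap prepares the required initial state. The node then emits $\xi_1-e_1$, where $e_j$ is the part of $\xi_j$ outside its slot. The mirrored construction gives $\zeta=\xi_2-e_2$. Thus
$$
|\langle\zeta|U(\xi_1-e_1)\rangle|=\big|1-\|e_1\|^2-\|e_2\|^2+\langle e_2|Ue_1\rangle\big|\ge1-3\delta .
$$
The strict inequality $(1-3\delta)^2>1-6\delta$ absorbs the error due to the short swaps. ∎

### B. Correction strategy

Equation (6) restricts only the falling edge at the emitter and the rising edge at the receiver. Without dispersion, the same envelope must satisfy both restrictions, and each edge takes a time $\ell/\kappa$. With dispersion, a chirped tail can overtake the front of the photon. A single slow edge then serves as the falling edge at one node and the rising edge at the other.

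To make this precise, we use the analogy between dispersion and diffraction [10]. The kernel of $U$ is $(4\pi iD)^{-1/2}e^{i(t-s)^2/4D}$. Set $t_D=\sqrt{4\pi D}$, $x=t/t_D$ and $\tilde f(p)=\int f(x)e^{-2\pi ixp}dx$. Expanding the square in the kernel gives
$$
\xi_1(t)=\frac{e^{-i\pi x^2}f(x)^*}{\sqrt{t_D}}
\quad\Longrightarrow\quad
\xi_2(t)=e^{-i\pi/4}\,\frac{e^{i\pi x^2}\tilde f(-x)^*}{\sqrt{t_D}} .
\tag{7}
$$
With $K=\kappa t_D$, admissibility becomes the single condition $|f(x)|^2<K\|f\|_{>x}^2$, imposed on both $f$ and $\tilde f$. Translating or modulating $f$ shifts $|f|$ and $|\tilde f|$ independently, so the positions of the slots are immaterial.

### C. Beyond the Markov approximation

We now return to Eq. (2). Reconstructing controls from prescribed trajectories is the method of Refs. [3,4], and the requirement that all modes end empty is the closure condition of Ref. [4]. Our task is to meet it with fast pulses while keeping the populations positive.

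Let $W$ be a fixed frequency scale within which $k$ and $w$ are analytic (see App. C). Take a smooth $\hat c_1$ with compact support in $|\omega|<W$, and set
$$
\hat c_2(\omega)=-e^{i\theta(\omega)}\hat c_1(\omega),\qquad
\hat\psi_m(\omega)=G_m\frac{\hat c_1(\omega)+(-1)^m\hat c_2(\omega)}{\omega-\omega_m}.
\tag{8}
$$
The numerator vanishes at $\omega_m$. Therefore $\psi_m(t)$ solves its equation and tends to zero as $t\to\pm\infty$.

Define $\kappa(\omega)=\kappa v_gk'(\omega)w(\omega)$, and define $\alpha$ and $\beta$ by
$$
\sum_m\frac{G_m^2}{\omega-\omega_m}=\frac{\kappa(\omega)}{2}\cot\theta+\alpha(\omega),\qquad
\sum_m\frac{(-1)^mG_m^2}{\omega-\omega_m}=\frac{\kappa(\omega)}{2\sin\theta}+\beta(\omega).
\tag{9}
$$
The residues on both sides agree, so $\alpha$ and $\beta$ are analytic near zero. They describe the Lamb shift and a direct crosstalk through off-resonant modes. Inserting Eq. (8) into the resonator equations, the poles cancel and the required sources are
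$$
\hat u_1=\big[\omega+\tfrac i2\kappa(\omega)-\alpha\big]\hat c_1-\beta\hat c_2,\qquad
\hat u_2=\big[\omega-\tfrac i2\kappa(\omega)-\alpha\big]\hat c_2-\beta\hat c_1 .
\tag{10}
$$
Linearizing $\kappa(\omega)$ and $\alpha(\omega)$ and dropping $\beta$ gives a correction of the form used in Ref. [3]. Equation (10) contains every order.

Finally, we choose the populations
$$
n_1(t)=\varepsilon+2\int_t^\infty{\rm Im}(c_1^*u_1)\,dt',\qquad
n_2(t)=\varepsilon-2\int_{-\infty}^t{\rm Im}(c_2^*u_2)\,dt' .
\tag{11}
$$
Whenever both are positive, Eq. (5) gives controls for which these amplitudes form an exact, unnormalized solution of Eq. (2).

## IV. Results

### A. A photon that the link reverses exactly

Our first result uses Faddeev's quantum dilogarithm $\Phi_b$, defined in App. A. The special function enters only the phase of the photon.

**Theorem 1.** *Let $D>0$ and $0<\gamma\le\kappa$. Define $\mu>0$ by $\mu(\mu+\gamma)=\pi/D$, and let $b=\sqrt{1+\gamma/\mu}$. The photon (7) with $f(x)\propto e^{\pi x/b}\,\Phi_b(x+ib/2)$ is admissible. For constants $Z$ and $\varphi_0$, it satisfies*
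$$
|\xi_1(t)|^2=\frac{1/Z}{e^{\gamma t}+e^{-\mu t}},\qquad \xi_2(t)=e^{i\varphi_0}\,\xi_1^*(-t).
\tag{12}
$$
*In the effective model it achieves any infidelity $\varepsilon\in(0,1)$ with*
$$
T=\Big(\frac1\gamma+\frac1\mu\Big)\ln\frac{12}{\varepsilon}.
\tag{13}
$$

There is thus no maximum distortion for this family. For $\gamma=\kappa$, the coefficient in Eq. (13) is below $2/\kappa$ whenever $D\kappa^2<\pi/2$. This covers the entire range $0<D\kappa^2\lesssim1.34$ accessible in Ref. [3].

For $D\kappa^2\ge\pi/2$, the choice $\gamma=\mu$ gives $T=\sqrt{8D/\pi}\,\ln(12/\varepsilon)$. The growth as $\sqrt D$ is unavoidable. Indeed, the restriction of $U$ to two slots has squared Hilbert–Schmidt norm $T^2/4\pi D$, so that $F\le T^2/4\pi D$.

At $\gamma=\kappa$ the control grows rapidly in the tail, as it does for detuned photons of full bandwidth [11]. Taking $\gamma<\kappa$ gives $n\ge(1/\gamma-1/\kappa)|\xi_1|^2$. After the initial swap, the control then obeys $|g_1|\le|\dot\xi_1/\xi_1+\kappa/2|/\sqrt{\kappa/\gamma-1}$.

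### B. The speed limit

**Theorem 2.** *In the effective model, for fixed $\kappa$ and $D>0$,*
$$
T_{\min}(\varepsilon)=\frac{\ell}{\kappa}+\sqrt{\frac{D\ell}{\pi}}+O(\ln\ell)\qquad(\varepsilon\to0).
\tag{14}
$$
*For $D=0$,*
$$
\frac2\kappa\ln\frac{1-\sqrt\varepsilon}{2\varepsilon}\le T_{\min}(\varepsilon)\le\frac2\kappa\ln\frac{12}{\varepsilon}.
\tag{15}
$$
*For any $D$, the lower bound in Eq. (15) also applies to every protocol whose emitted intensity is symmetric in time.*

The proof is in App. B. The first term in Eq. (14) is the time needed to empty one resonator. The second is the cost of an uncertainty principle: the photon must start abruptly at the emitter and end abruptly at the receiver.

The predistorted photons of Ref. [3] are even in time, so they belong to the slower class. The gap is already visible at finite error. For $D\kappa^2=\pi/12$ and $\varepsilon=10^{-6}$, Eq. (13) gives $\kappa T<21.8$, whereas Eq. (15) requires $\kappa T>26.2$.

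### C. Transfer in the complete model

For Eq. (2), we say that a protocol has slot $T$ and error $\varepsilon$ if, starting from $q_1(0)=1$:

- node 1 has population at most $\varepsilon$ for $T\le t\le\tau+T$;
- node 2 has population at most $\varepsilon$ for $0\le t\le\tau$;
- $|q_2(\tau+T)|^2\ge1-\varepsilon$.

We fix the functions $k$ and $w$, and any value of $D\kappa^2>0$. We then let $\eta=\kappa/W$ be small, which means a long link with $L\propto\eta^{-2}$. The cubic phase left uncompensated in Ref. [3] is of order $\eta$ across the photon, and costs an infidelity of order $\eta^2$.

**Theorem 3.** *Let $\eta$ be sufficiently small and $\exp(-\eta^{-1/11})\le\varepsilon\le\eta$.*

*(a) Controls given by Eqs. (5) and (8)–(11) achieve error $\varepsilon$ with*
$$
\kappa T=\ell+\sqrt{D\kappa^2\ell/\pi}+O(\ln\ell),
$$
*and $|g_j|\le\kappa\ell^4$ during the slot of node $j$.*

*(b) Suppose also that $k$ and $w$ are smooth, that $k'>0$, and that $w$ vanishes near the ends of the band. Let $\varepsilon=\eta^p$, with $p\ge1$ fixed. Then each control in (a) can be set to zero outside its own slot.*

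*(c) Under the assumptions of (b), every protocol with error $\varepsilon$ and $|g_1|\le\kappa\eta^{-1/2}$ has $\kappa T\ge\ell-o(1)$.*

The proof is in App. C. Memory and higher-order dispersion therefore impose no error floor at any finite order in $\eta$, and compensating them changes neither term of Eq. (14).

## V. Conclusions and outlook

We have determined the first two terms of the minimum time per transfer in a quadratically dispersive link. Any nonzero distortion doubles the asymptotic rate at which the infidelity can fall with $T$. A closed-form photon realizes part of this gain at finite error, and the full gain survives in the non-Markovian multimode model.

The results have limits. The speedup requires a frequency sweep of order $T/D$, which must fit within the band. This explains the discontinuity of Eq. (1) at $D=0$, and it favors long or strongly dispersive links. The sweep does not fit in the 5 m example of Ref. [3]. Equation (14) and Theorem 3 are asymptotic, and we have neither evaluated their constants nor simulated a device. With an abrupt band cutoff, the idle node must also be driven to cancel $\beta$, and the amplitude bound in Theorem 3(a) does not cover that drive.

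Two natural next steps are to include loss and a fixed bound on $|g_j|$, and to decide whether the square-root term is also optimal in the complete model.

## Appendix A: Self-reversing photons

For $b>0$ and $|{\rm Im}\,z|<(b+b^{-1})/2$, the quantum dilogarithm is
$$
\Phi_b(z)=\exp\int_{\mathbb R+i0}\frac{e^{-2izs}}{4\sinh(bs)\sinh(s/b)}\frac{ds}{s}.
$$
We use the following known properties [12–14]. First,
$$
\Phi_b(z)^*=1/\Phi_b(z^*),\qquad \Phi_b(z-ib/2)=(1+e^{2\pi bz})\,\Phi_b(z+ib/2).
\tag{A1}
$$
Second, let $a_1,a_2,a_3>0$ have sum $(b+b^{-1})/2$. Then $f_{a_1,a_2}(x)=e^{2\pi a_1x}\Phi_b(x+ia_1+ia_2)$ is a Schwartz function without real zeros, and
$$
\tilde f_{a_1,a_2}(p)={\rm const}\times f_{a_3,a_2}(p)^* .
\tag{A2}
$$
Up to complex conjugation and normalization, this is the Fourier formula for the charged dilogarithms of Ref. [13].

Choose $a_1=a_3=1/(2b)$ and $a_2=(b-b^{-1})/2$, which is positive because $b>1$. Then $\tilde f={\rm const}\times f^*$, and the constant has unit modulus by Plancherel's theorem. Equation (7) now gives $\xi_2(t)=e^{i\varphi_0}\xi_1^*(-t)$.

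By Eq. (A1), $|f|^2\propto e^{2\pi x/b}/(1+e^{2\pi bx})$. Our parameters satisfy $\mu t_D=2\pi/b$ and $(\mu+\gamma)t_D=2\pi b$, which proves Eq. (12).

Since $e^{\gamma t}|\xi_1|^2$ is strictly increasing, $\|\xi_1\|_{>t}^2>|\xi_1(t)|^2/\gamma$. This inequality and its mirror image give Eq. (6). The normalization is
$$
Z=\frac{\pi}{(\gamma+\mu)\sin[\pi\gamma/(\gamma+\mu)]}\ge\max(1/\gamma,1/\mu).
$$
Hence $\|\xi_1\|_{>t}^2\le e^{-\gamma t}$ and $\|\xi_1\|_{<t}^2\le e^{\mu t}$. Cutting each tail where its bound equals $\varepsilon/12$ and applying Lemma 1 proves Eq. (13). ∎

## Appendix B: Proof of the speed limit

Constants in this appendix may depend on $K$, but not on $\ell$.

### 1. Dispersionless links and symmetric photons

For $D=0$, only the intersection of the two slots contributes to $\langle\zeta|\xi\rangle$. Both pulses have weight at least $1-\varepsilon$ there. Applying Eq. (4) and its mirror image to the intersection, $\xi$ has weight at most $s=\varepsilon e^{\kappa T/2}$ in its second half, and $\zeta$ has weight at most $s$ in its first half.

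If $s\le1/2$, the Cauchy–Schwarz inequality on each half gives $1-\varepsilon\le4s(1-s)$. In all cases, therefore, $s\ge(1-\sqrt\varepsilon)/2$. This is the lower bound in Eq. (15). The upper bound follows from Lemma 1 with $\xi_1=\sqrt{\kappa/4}\,{\rm sech}(\kappa t/2)$.

For any $D$, a symmetric intensity has half of its weight after its center, and it ends within $T/2$ of that center. Equation (4) then gives $s\ge(1-\varepsilon)/2$, which implies the same lower bound.

### 2. Lower bound for $D>0$

Using Eq. (7), represent the emitted photon by $f_1$ and the absorbed mode $\zeta$ by $f_2$. We may take both to be supported in $[0,X]$, where $X=T/t_D$. Their norms are at most one, and $|\langle f_2|\tilde f_1\rangle|^2\ge1-\varepsilon$. After adjusting a phase,
$$
\|\tilde f_1-f_2\|^2\le2\varepsilon .
\tag{B1}
$$
Equation (4) gives $X\ge\ell/K$. It also gives $\|f_j\|_{>R}\le1/\ell$ for $R=X-\ell/K+(2/K)\ln\ell$.

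Let $\hat p=-i\partial_x/2\pi$, and let $\Lambda=2\pi x\hat p-i/2$ be the self-adjoint generator of dilations. On $x>0$ it is diagonalized by the Mellin transform [15], with generalized eigenfunctions $x^{-1/2+i\lambda}$. These satisfy
$$
\int_0^\infty x^{-1/2+i\lambda}e^{-2\pi ixp}dx=\Gamma(\tfrac12+i\lambda)\,(2\pi ip)^{-1/2-i\lambda}.
$$
For $p<0$, the right side is $|p|^{-1/2-i\lambda}$ times a factor of squared modulus $(1+e^{2\pi\lambda})^{-1}$. Plancherel's theorem for the Mellin transform gives the classical identity
$$
\|\tilde f_1\|_{<0}^2=\langle f_1|(1+e^{2\pi\Lambda})^{-1}|f_1\rangle .
$$
The left side is at most $2\varepsilon$ by Eq. (B1). Thus $f_1$ has spectral weight $O(\ell^{-2})$ on $\Lambda<\lambda_0$, where $\lambda_0=(\ell-2\ln\ell)/2\pi$.

Let $\chi$ be the trapezoid that equals one on $[0,R]$ and vanishes outside $[-1,R+1]$. The function $f_3=\chi(x)\chi(\hat p)f_1$ satisfies $\|f_3-f_1\|=O(1/\ell)$. Therefore
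$$
\|\Lambda f_3\|\ge\lambda_0\,[1-O(1/\ell)].
$$
On the other hand, commuting $\hat p$ through $\chi(x)$ gives
$$
\|\Lambda f_3\|\le2\pi(R+1)^2+(R+1)+\tfrac12\le2\pi(R+2)^2 .
$$
It follows that $R\ge\sqrt\ell/2\pi-O(1)$. Since $t_D\sqrt\ell/2\pi=\sqrt{D\ell/\pi}$, this is the lower bound in Eq. (14).

### 3. A seed with a sharp edge in both variables

For the upper bound, we first construct a function $h$ such that both $h$ and $\tilde h$ have weight $O(\varepsilon)$ to the left of $-\sqrt\ell/2\pi-O(\ln\ell)$.

For a large parameter $r$, define the probability density and its characteristic function
$$
\rho(y)=C_r\exp\big[-r\big(e^{-y/\sqrt r}-1+y/\sqrt r\big)\big],\qquad
\phi(z)=\int\rho(y)e^{2\pi iyz}dy .
$$
We have $e^{-u}-1+u\ge\min(u^2,|u|)/3$. Also, $\int|\rho(y+iy_0)|dy=[\cos(y_0/\sqrt r)]^{-r}$ stays bounded as $r\to\infty$ at fixed $y_0$. The first fact, and a contour shift based on the second, give
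$$
\rho(y),\ |\phi(y)|\le Ce^{-4K|y|}
$$
uniformly for large $r$. Both functions tend to Gaussians as $r\to\infty$. The left tail of $\rho$ is doubly exponential. With $\sigma=2\sqrt r\ln\ell$, its $L^1$ and $L^2$ norms on $y<-\sigma$ are at most $\varepsilon$ for large $\ell$.

Set $\Delta=\sqrt\ell/2\pi$ and define
$$
h_0(z)=(1+z/\Delta+i0)^{2\pi i\Delta^2}\,e^{-2\pi i\Delta z}\,\phi(z),\qquad h=\rho*h_0 .
$$
The first factor has modulus $e^{-2\pi^2\Delta^2}=\sqrt\varepsilon$ for $z<-\Delta$, so $\|h_0\|_{<-\Delta}\le C\sqrt\varepsilon$.

The same factor is analytic and bounded by one in the upper half-plane. By the Paley–Wiener theorem, multiplication by it preserves the functions whose transform is supported in $p\ge-\sigma$. Since $\tilde\phi=\rho$, this gives $\|\tilde h_0\|_{<-\Delta-\sigma}\le\varepsilon$.

Convolving with $\rho$, and using $|\tilde h|=|\phi|\,|\tilde h_0|$ with $|\phi|\le1$, we obtain
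$$
\|h\|_{<-\Delta-\sigma}+\|\tilde h\|_{<-\Delta-\sigma}\le C\sqrt\varepsilon,\qquad
|h(z)|+|\tilde h(z)|\le Ce^{-2K|z|}.
\tag{B2}
$$

Define $v_1=e^{-i\pi z^2}h$, $v_2=e^{i\pi z^2}\tilde h$ and $V_j(s)=\int v_j(z)e^{sz}dz$. As $\ell\to\infty$, $h_0$ tends to $e^{-i\pi z^2}\phi$. If we then let $r\to\infty$, both $v_j$ tend to complex Gaussians, whose Laplace transforms have no zeros. By dominated convergence, we can therefore fix $r$ and $c_0>0$ such that
$$
|V_j(s)|\ge c_0\qquad\text{for } -K/2\le s\le K/2\text{ and all large }\ell .
\tag{B3}
$$

### 4. Adding the slow edge

Let $E(y)=y^Ne^{-Ky/2}$ for $y>0$, and $E(y)=0$ otherwise. Put $A_j=E*v_j$ and
$$
f(x)=\int_0^\infty E(y)\,e^{2\pi ixy-i\pi y^2}h(x-y)\,dy=e^{i\pi x^2}A_1(x).
\tag{B4}
$$
Transforming under the integral gives $\tilde f(p)=e^{-i\pi p^2}A_2(p)$. We now show that $f$ is admissible for a sufficiently large constant $N$, dropping the index $j$.

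For $y\ge y_*=N/K$,
$$
A=E\,I_N,\qquad A'+\frac K2A=\frac Ny\,E\,I_{N-1},\qquad
I_\nu(y)=\int_{z<y}v(z)\,e^{Kz/2}\Big(1-\frac zy\Big)^{\nu}dz .
$$
For $\nu=N-1,N$, the integrands are bounded by $Ce^{-3K|z|/2}$. As $N\to\infty$, the difference $(1-z/y)^\nu-e^{-Nz/y}$ tends to zero on compact sets of $z$, uniformly in $y\ge y_*$. Both integrals therefore equal $V(K/2-N/y)+o(1)$, uniformly in $y$ and $\ell$.

For large $N$, Eq. (B3) then gives $|I_N|\ge c_0/2$ and ${\rm Re}(I_{N-1}/I_N)\ge1/2$. Hence $(\ln|A|^2)'\ge-K+N/y$, so that $|A(y+s)|^2\ge|A(y)|^2e^{-Ks}(1+Ns/y)$ for $s\ge0$. Integrating over $s$,
$$
K\|A\|_{>y}^2\ge\Big(1+\frac{N}{Ky}\Big)|A(y)|^2\qquad(y\ge y_*).
\tag{B5}
$$

For $y\le y_*$, we use the concavity of $\ln E$, which gives $E(y')\le E(y_*)e^{K(y'-y_*)/2}$ for all $y'$. Thus $|A(y)|\le CE(y_*)$. Meanwhile,
$$
\|A\|_{>y}^2\ge cE(2y_*)^2=c\,(4/e)^NE(y_*)^2 ,
$$
with $c$ and $C$ independent of $N$. For large $N$ this yields
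$$
K\|A\|_{>y}^2\ge2|A(y)|^2\qquad(y\le y_*).
\tag{B6}
$$

Fix such an $N$. The norm of $f$ is bounded above and below independently of $\ell$, and the normalized pulse is admissible. Since $E$ vanishes for $y<0$, Eq. (B2) shows that $f$ and $\tilde f$ have weight $O(\varepsilon)$ to the left of $-\Delta-\sigma$. Since $|A|\le CE$ for $y\ge y_*$, they also have weight $O(\varepsilon)$ to the right of $Y=[\ell+(2N+1)\ln\ell]/K$.

Lemma 1 gives infidelity $O(\varepsilon)$ with $T=t_D(Y+\Delta+\sigma)$. Rescaling $\varepsilon$ by a constant completes the proof of Eq. (14). ∎

## Appendix C: Non-Markovian regime

Choose $W$ small enough that $[-10W,10W]$ lies in the band and that, on the disk $|\omega|\le10W$, the functions $k$ and $w$ are analytic with $|v_gk'-1|\le1/2$. We use units $\kappa=1$, so that $W=1/\eta$ and $\tau\propto1/\eta$. The assumptions imply $\ln(1/\eta)\le\ell$ and $\eta=O(\ell^{-11})$. A quantity is called *negligible* if it is $O(e^{-c\ell^{3/2}})$, which is smaller than any power of $\varepsilon$.

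### 1. Size of the corrections

On the disk, $|\theta(\omega)-\theta(\omega')|$ lies between $\tfrac12\tau|\omega-\omega'|$ and $\tfrac32\tau|\omega-\omega'|$. The modes there are therefore separated by more than $2/\tau$, and they are the only zeros of $\sin\theta$ in $|\omega|\le3W$.

At points of $|\omega|\le3W$ at least $1/\tau$ away from every mode, $\cot\theta$ and $1/\sin\theta$ are bounded, and the sums in Eq. (9) are $O(\ln W\tau)$. The maximum principle extends the resulting bound into the excluded disks. Hence $\alpha,\beta=O(\ell)$ on $|\omega|\le2W$.

Let $B=\ell^3$, and write $\|M\|$ for the maximum of an analytic function $M$ on $|\omega|\le3B$. Cauchy's estimates give
$$
\|\kappa(\omega)-1\|+\|\alpha-\alpha(0)\|+\|e^{i\theta_3}-1\|=O(\eta B^3)=O(\ell^{-2}).
\tag{C1}
$$

### 2. The pulses

Take the normalized pulses $\xi_j$ of App. B, translated and modulated so that both slots are $[0,T]$. The shifts in time and frequency are $O(\ell)$, and the weights outside the slots are $O(\varepsilon)$. Define
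$$
S_1(t)=\varepsilon+\|\xi_1\|_{>t}^2,\qquad S_2(t)=\varepsilon+\|\xi_2\|_{<t}^2 .
$$
The pulses satisfy
$$
|\xi_j(t)|^2\le(1-c/\ell)\,S_j(t),\qquad
|\xi_j(t)|\le e^{C\ell-c|t|},\qquad |\hat\xi_j(\omega)|\le e^{C\ell-c|\omega|}.
\tag{C2}
$$
The first bound follows from Eqs. (B5) and (B6) for $y\le3\ell/K$, and from $|A|^2=o(\varepsilon)$ beyond that point. The second follows from $|f(x)|,|\tilde f(x)|\le Ce^{-K|x|/4}$.

For the third, the decay of $\tilde f$ makes $f$ bounded and analytic in a strip. By the two-constants theorem, $f$ decays exponentially in a narrower strip. So does $e^{i\pi x^2}f$ if the strip is narrow enough, and a contour shift gives the bound.

Let $\chi$ now be a Gevrey cutoff that equals one on $[-1,1]$, is supported in $[-2,2]$, and satisfies $|\chi^{(n)}|\le C^{n+1}(n!)^2$ [16]. Let $J_M$ be the inverse Fourier transform of $M(\omega)\chi(\omega/B)$. Cauchy's estimates and repeated integration by parts give
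$$
|J_M(t)|\le C\|M\|\,B\,e^{-c\sqrt{B|t|}} .
$$
Thus $\int|J_M|\le C\|M\|$, and the contribution from $|t|>1$ is $\|M\|$ times a negligible factor.

By Eq. (C2), $S_j$ changes by at most a factor $e$ over a unit interval. Consequently,
$$
|(J_M*\xi_1)(t)|+\|J_M*\xi_1\|_{>t}\le C\|M\|\sqrt{S_1(t)},
\tag{C3}
$$
and the mirrored bound holds for $\xi_2$. Moreover, $J_M*\xi_j$ has norm $O(\|M\|\sqrt\varepsilon)$ outside $[-1,T+1]$. On $|t|>\tau/2$, it is $\|M\|$ times a negligible function.

### 3. Positivity and error

Choose $\hat c_1=\chi(\omega/B)\,\hat\xi_1$ in Eq. (8). By Eq. (C2), the cutoff changes each $\xi_j$ negligibly, both uniformly and in norm. Up to such errors,
$$
c_1=\xi_1,\qquad c_2(t+\tau)=-e^{i\theta(0)}\big[\xi_2+J_{e^{i\theta_3}-1}*\xi_2\big](t).
$$
Equation (10) reads
$$
u_j=i\dot c_j\pm\tfrac i2c_j-\alpha(0)c_j+r_j+x_j ,
$$
with the upper sign for $j=1$. Here $x_j$ is the crosstalk term. By Eq. (C1), $r_j$ has the form $J_M*\xi_j$ with $\|M\|=O(\ell^{-2})$, delayed by $\tau$ for $j=2$. Since $\alpha(0)$ is real,
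$$
2\,{\rm Im}(c_j^*u_j)=\frac{d}{dt}|c_j|^2\pm|c_j|^2+2\,{\rm Im}\big[c_j^*(r_j+x_j)\big].
\tag{C4}
$$
The integral of $|c_jx_j|$ is negligible, because one of the two factors is negligible on each side of $t=\tau/2$.

We insert Eq. (C4) into Eq. (11) and apply Eq. (C3) and the Cauchy–Schwarz inequality. On the local clock of each node, this gives
$$
n_j=S_j-|\xi_j|^2+O(\ell^{-2}S_j)\ \ge\ \frac{c}{2\ell}\,S_j>0 .
\tag{C5}
$$
The controls (5) therefore exist. The associated solution $\Psi(t)$ has conserved squared norm $n_1(-\infty)+\varepsilon=1+O(\ell^{-2})$. On the local interval $[-2,T+2]$, Eq. (C3) gives $|u_j|\le CB\sqrt{S_j}$, so $|g_j|\le C\ell^{7/2}$.

Since $\|c_1\|_{<-1}^2=O(\varepsilon)$, some $t_0\in[-2,-1]$ has $|c_1(t_0)|^2=O(\varepsilon)$. By norm conservation and Eq. (C4), the weight of $\Psi(t_0)$ outside qubit 1 is
$$
\varepsilon+2\int_{-\infty}^{t_0}{\rm Im}(c_1^*u_1)\,dt=O(\varepsilon).
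$$
The link is also empty as $t\to+\infty$. The mirrored argument then gives a time $t_f\in\tau+[T+1,T+2]$ at which the weight outside qubit 2 is $O(\varepsilon)$.

Apply the controls on $[t_0,t_f]$. The true initial state is within $O(\sqrt\varepsilon)$ of the normalized $\Psi(t_0)$, up to a phase, and unitarity preserves this distance. In addition, $n_j+|c_j|^2\le CS_j$. This is $O(\varepsilon)$ after the first slot for $j=1$, and before the second slot for $j=2$.

We thus obtain error $O(\varepsilon)$ with slot $T+4$. Rescaling $\varepsilon$ proves Theorem 3(a).

### 4. Switching off the idle controls

Under the assumptions of (b), $\beta$ is smaller than every power of $\eta$, which we write as $O(\eta^\infty)$. To see this, consider the disk $|\omega-iW/2|\le W/4$. There $1/\sin\theta$ is exponentially small in $L$, and the alternating sum in Eq. (9) is $O(\eta^\infty)$ by Poisson summation. Since $\beta=O(\ell)$ on $|\omega-iW/2|\le3W/2$, the three-circles theorem gives $\|\beta\|=O(\eta^\infty)$.

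Set $g_j=0$ outside the enlarged slot of node $j$. By Duhamel's formula and Eq. (C5), the solution $\Psi$ changes by at most
$$
\sum_j\int_{\rm out}|g_j|\sqrt{n_j+|c_j|^2}\,dt\le C\sqrt\ell\,\sum_j\int_{\rm out}|u_j|\,dt .
$$
By the Cauchy–Schwarz inequality and Eq. (C2), the $L^1$ norm of $\xi_j$ outside $[0,T]$ is $O(\sqrt{\ell\varepsilon})$. The right side is therefore $O(\ell^4\sqrt\varepsilon)+O(\eta^\infty)$.

Running the construction with $\varepsilon/\ell^9$ in place of $\varepsilon$ absorbs this error and lengthens the slot by $O(\ln\ell)$. This proves (b).

### 5. Lower bound

It suffices to consider $t\le2\ell$. Eliminating the modes from Eq. (2) and applying Poisson summation gives
$$
\dot c_1=-ig_1^*q_1-\int_0^t\mathcal K(s)\,c_1(t-s)\,ds+O(\eta^\infty),\qquad
\mathcal K(s)=\int\frac{d\omega}{2\pi}\,\kappa(\omega)e^{-i\omega s}.
$$
The kernel is $W$ times a fixed Schwartz function of $Ws$. Hence ${\rm Re}\int_0^\infty\mathcal K=1/2$ and $\int_0^\infty s|\mathcal K|\,ds=O(\eta)$. Delays longer than $s_0=\eta^{3/4}$ contribute $O(\eta^\infty)$.

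Extend the initial state to negative times, and let $\bar P(t)$ be the maximum of $P$ on $[t-2s_0,t]$. On $[t-s_0,t]$ we have $|\dot c_1|\le C\eta^{-1/2}\bar P(t)^{1/2}+O(\eta^\infty)$. Replacing $c_1(t-s)$ by $c_1(t)$ in the memory term then gives
$$
-\dot P\le P+C\eta^{1/2}\bar P+O(\eta^\infty).
$$
As long as $P\ge\eta^p$ and $\bar P\le2P$, this yields $-\dot P\le(1+C'\eta^{1/2})P$. That inequality in turn implies $\bar P\le e^{4s_0}P<2P$, so by continuity it holds until $P$ first reaches $\eta^p=\varepsilon$. Therefore
$$
T\ge\frac{\ell}{1+C'\eta^{1/2}}=\ell-o(1),
$$
which proves (c). ∎
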